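\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of waiting time solutions in gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Jang, Liu and Masmoudi on the one-dimensional compressible Euler equations with $\gamma\in(1,3)$. The theorem provides self-similar flows whose vacuum boundary rests for a finite time and then moves as a physical vacuum boundary. We write these flows down: each is a simple wave joined to the inverse of a map given by integrals against a Beta weight. The verification uses one integration by parts, Euler's identity for homogeneous functions and the inverse function theorem. It covers the full range of parameters and needs no phase plane analysis.
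\end{abstract}

\section{Introduction}

The density $\rho\ge0$ and the velocity $u$ of a polytropic gas on a line satisfy the Euler system
\begin{equation}\label{Euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0,\qquad p=\tfrac{\gamma-1}{\gamma}\rho^\gamma .
\end{equation}
Throughout, $1<\gamma<3$. The enthalpy is $h=\rho^{\gamma-1}$ and the sound speed is $c=\sqrt{(\gamma-1)h}$. For locally Lipschitz flows with $\rho>0$, the system is equivalent to
\begin{equation}\label{Eulerh}
h_t+uh_x+(\gamma-1)hu_x=0,\qquad u_t+uu_x+h_x=0 .
\end{equation}

We let the gas fill a half-line $x>b(t)$, with vacuum to its left. The endpoint travels with the gas and lies at the origin at the initial time $t_0<0$:
\begin{equation}\label{BC}
\rho>0\ \text{ for } x>b(t),\qquad \rho(t,b(t))=0,\qquad \dot b(t)=u(t,b(t)),\qquad b(t_0)=0 .
\end{equation}
A \emph{solution} is a pair $(\rho,u)$, continuous on $\{x\ge b(t)\}$, which satisfies \eqref{Euler} in the sense of distributions in $\{x>b(t)\}$ and satisfies \eqref{BC} pointwise. The boundary is called a \emph{physical vacuum} at time $t$ if
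\begin{equation}\label{PVB}
0<h_x(t,b(t))<\infty .
\end{equation}

Local well-posedness is known under \eqref{PVB} \cite{CS,JM09}, and also when $c$ vanishes linearly at the boundary \cite{LY}. Jang and Masmoudi \cite{JM12} conjectured that a resting boundary of the second kind starts to move after some time, and then obeys \eqref{PVB}. For shallow water ($\gamma=2$), such waiting times were studied asymptotically in \cite{GB} and through exact non-smooth solutions in \cite{CFOPP}. Self-similar flows whose boundary moves at once were found by Jenssen \cite{Jenssen}.

Jang, Liu and Masmoudi \cite[Theorem 2.3]{JLM} were the first to construct flows with the conjectured transition, and they later studied the stability of these flows up to the transition time \cite{JLM2}. Their construction follows a trajectory of the self-similar ODE system through five critical points. Up to a sonic curve the flow is an explicit simple wave. The difficult part lies between that curve and the vacuum. It is handled in \cite{JLM} by a Poincar\'e--Dulac normal form at a node, the invariant curves of a saddle, a barrier argument connecting the two, and a proof that the connection ends at a finite value of the similarity variable.

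Our goal is to prove the same theorem with a formula in place of this analysis. The simple wave is the one chosen in \cite{JLM}. For the remaining part we use the Riemann invariants as independent variables. The equations become linear, the unknown region becomes a fixed sector, and the solution is an integral with a positive integrand. The proof uses no result of \cite{JLM}.

The tools are classical. The hodograph method goes back to Riemann; see \cite[\S105]{LL}, which also treats the matching to a simple wave. Our integrals are Poisson's solutions of the Euler--Poisson--Darboux equation \cite{Darboux}, whose kernel also generates the weak entropies of \eqref{Euler} \cite{LPT}. We write the hodograph relations in the form of Tsarev \cite{Tsarev}; see also \cite{KMM}. For shallow water, the hodograph method was applied to a moving shoreline by Carrier and Greenspan \cite{CG} and to gradient blowup at a vacuum point by Moro and Trillo \cite{MT}. What we add is the observation that the Poisson integral of a single power continues the simple wave of \cite{JLM} to a physical vacuum, and that all the required properties can be read from it.

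\section{Hodograph equations and the main result}

Fix $\gamma\in(1,3)$ and $\mu\in(0,1)$, and define the positive constants
\[
\theta=\frac{\gamma-1}{2},\quad \alpha=\frac{\gamma+1}{4},\quad \beta=\frac{3-\gamma}{4},\quad \delta=\frac1\mu,\quad q=\frac1{1-\mu}.
\]
We will use without comment that $\delta,q>1$ and
\[
\alpha+\beta=1,\quad \alpha-\beta=\theta,\quad q\mu=q-1,\quad (q-1)(\delta-1)=1 .
\]

\subsection{Riemann invariants and the hodograph transform}

Since the gas will move to the left, we take the Riemann invariants with reversed signs, $r=-u+c/\theta$ and $s=-u-c/\theta$. Thus
\begin{equation}\label{uh}
u=-\frac{r+s}{2},\qquad c=\frac{\theta}{2}(r-s),\qquad h=\frac{\theta}{8}(r-s)^2,
\end{equation}
and vacuum corresponds to $r=s$. The characteristic speeds are $u-c=-(\alpha r+\beta s)$ and $u+c=-(\beta r+\alpha s)$. For $C^1$ flows with $r>s$, the system \eqref{Eulerh} is equivalent to
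\begin{equation}\label{rs}
r_t=(\alpha r+\beta s)\,r_x,\qquad s_t=(\beta r+\alpha s)\,s_x .
\end{equation}
We use two kinds of solutions of \eqref{rs}. The first are simple waves, with $s\equiv0$. The second arise by inverting a map $t=T(r,s)$, $x=X(r,s)$ which solves the linear \emph{hodograph equations}
\begin{equation}\label{hod}
X_s=-(\alpha r+\beta s)\,T_s,\qquad X_r=-(\beta r+\alpha s)\,T_r .
\end{equation}

\subsection{Self-similarity and the main result}

We call a flow \emph{self-similar} if
\begin{equation}\label{scale}
(r,s)(\nu t,\nu^\delta x)=\nu^{\delta-1}(r,s)(t,x)\qquad\text{for all }\nu>0 .
\end{equation}
Taking $\nu=1/|t|$ gives the form used in \cite{JLM}: for $\pm t>0$ and $y=x/|t|^\delta$,
\[
u=\pm\delta|t|^{\delta-1}yU_\pm(y),\qquad h=\frac{\delta^2}{\gamma-1}|t|^{2(\delta-1)}y^2H_\pm(y),
\]
where the products $yU_\pm$ and $y^2H_\pm$ are defined at $y=0$ by continuity.

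\begin{theorem}[Jang--Liu--Masmoudi]\label{main}
Let $\gamma\in(1,3)$ and $\mu\in(0,1)$. For every $K>0$ there are numbers $-\infty<y_B<y_D<0$ and a solution of \eqref{Euler}, \eqref{BC}, defined for all $t\in\mathbb R$, with
\begin{equation}\label{b}
b(t)=\begin{cases}0,&t\le0,\\ y_Bt^{\delta},&t>0,\end{cases}
\qquad\qquad u(0,x)=-\tfrac12\,(x/K)^{1-\mu}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item It is self-similar, and $u<0$ in the gas.
\item It is $C^\infty$ in each of the sets $\{x>0\}$, $\{t>0,\ x>y_Dt^\delta\}$ and $\{t>0,\ y_Bt^\delta<x<y_Dt^\delta\}$. It is locally Lipschitz across the sonic curve $\{t>0,\ x=y_Dt^\delta\}$, and both $u_x$ and $\rho_x$ jump at every point of this curve.
\item It is H\"older continuous in $(t,x)$ up to $\mathcal O=(0,0)$. For $u$ and $h$ one can take the exponent $1-\mu$.
\item The physical vacuum condition \eqref{PVB} holds for every $t>0$. For $t<0$, the functions $u$ and $c$ are $C^1$ up to the boundary and vanish there exactly to first order.
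\end{enumerate}
\end{theorem}

By \eqref{b}, different values of $K$ give different solutions, so there is a continuum of them for each $\gamma$ and $\mu$. Any $t_0<0$ can serve as the initial time.

Section \ref{S3} constructs the simple wave to the right of the sonic curve. Section \ref{S4} solves \eqref{hod} in the sector $0\le s\le r$, whose edges become the sonic curve and the vacuum boundary. The two pieces are joined in Section \ref{S5}. The following case can be checked by hand.

\begin{remark}
Let $\mu=\frac12$ and $a=\frac{3\gamma-1}{16K}$. Then $y_B=-a/2$ and $y_D=-\beta a$. The simple wave is
\[
u=-\frac{\alpha t+\sqrt{\alpha^2t^2+4Kx}}{4K},\qquad h=\frac\theta2u^2 .
\]
Between the vacuum and the sonic curve the gas accelerates uniformly: $u=-at$ and $h=a(x+\frac12at^2)$.
\end{remark}

\section{Connection from the initial data to the sonic curve}\label{S3}

Fix $K>0$. When $s=0$, the system \eqref{rs} is Burgers' equation $r_t=\alpha rr_x$. We solve it by the implicit relation
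\begin{equation}\label{simple}
x=F(t,r):=Kr^q-\alpha tr .
\end{equation}
We stop at the curve $x=y_Dt^\delta$ whose speed $\delta x/t$ equals the characteristic speed $u+c=-\beta r$. Explicitly, with $t_+=\max(t,0)$, define $r_*(t)\ge0$ and $y_D$ by
\begin{equation}\label{rstar}
Kr_*(t)^{q-1}=(\alpha-\mu\beta)\,t_+,\qquad y_D=-\mu\beta\, r_*(1)<0 ,
\end{equation}
and let $\mathcal S=\{(t,x):x\ge y_Dt_+^\delta\}\setminus\{\mathcal O\}$. We say that a function is $C^1$ on such a region if it is continuous there and its first derivatives extend continuously from the interior.

\begin{lemma}\label{Lsimple}
For $(t,x)\in\mathcal S$, equation \eqref{simple} has a unique root $r\ge r_*(t)$. This root is $C^1$ on $\mathcal S$, is positive and $C^\infty$ in the interior, and equals $r_*(t)$ on the boundary. The pair $(r,0)$ satisfies \eqref{rs} and \eqref{scale}, and
\begin{equation}\label{rxsimple}
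r_x(t,0)=\frac1{\alpha|t|}\quad(t<0),\qquad\quad r_x(t,y_Dt^\delta)=\frac{1}{(q-1)\theta t}\quad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rstar}, $F(t,r_*(t))=-\mu\beta t_+r_*(t)=y_Dt_+^\delta$. The derivative $F_r=qKr^{q-1}-\alpha t$ is strictly increasing in $r$. At $r=r_*(t)$ it equals $\alpha|t|$ if $t\le0$, and $(q-1)\theta t$ if $t>0$. Hence $F(t,\cdot)$ is an increasing bijection of $[r_*(t),\infty)$ onto $[y_Dt_+^\delta,\infty)$, with $F_r>0$ unless $t=r=0$. Since $F$ is $C^1$, and is $C^\infty$ for $r>0$, the inverse function theorem gives the stated regularity, together with $r_x=1/F_r$ and $r_t=\alpha r/F_r$. This proves \eqref{rs} and \eqref{rxsimple}. Finally, \eqref{scale} follows from $F(\nu t,\nu^{\delta-1}r)=\nu^\delta F(t,r)$ and $r_*(\nu t)=\nu^{\delta-1}r_*(t)$.
\end{proof}

\section{Connection from the sonic curve to the vacuum}\label{S4}

Let $m=\beta/\theta>0$. For $\sigma\in(0,1)$ put
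\[
\xi=\sigma r+(1-\sigma)s,\qquad d\omega=\kappa\,[\sigma(1-\sigma)]^{m-1}d\sigma ,
\]
where $\kappa>0$ is fixed by $\int_0^1\sigma^{q+1}d\omega=K$. For $r>0$ and $s\ge0$ define
\begin{equation}\label{TX}
T=\frac q\beta\int_0^1\sigma(1-\sigma)\,\xi^{q-1}\,d\omega,\qquad
X=\int_0^1\sigma\,\xi^q\,d\omega-(\alpha r+\beta s)\,T .
\end{equation}
The choice of $\kappa$ makes the second formula reduce to \eqref{simple} when $s=0$.

\begin{lemma}\label{Lhod}
The functions $T$ and $X$ are $C^1$ on $\{r>0,\ s\ge0\}$. They satisfy \eqref{hod} there, and $T,T_r,T_s>0$. On $\{r,s>0\}$ they are $C^\infty$ and symmetric in $r$ and $s$.
\end{lemma}

\begin{proof}
For $r,s>0$ we may differentiate under the integrals as often as we like, since $\xi\ge\min(r,s)$. One differentiation is allowed up to $s=0$. Indeed, $\xi\ge\sigma r$ gives $\xi^{q-2}\le \xi^{q-1}/(\sigma r)$, so $\sigma\xi^{q-2}$ is bounded, locally uniformly in $(r,s)$. The integrands of $T$, $T_r$ and $T_s$ are positive because $q>1$.

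Set $P=\int_0^1\sigma\xi^q\,d\omega$ and $Q=\int_0^1(1-\sigma)\xi^q\,d\omega$, so that $P_s=Q_r=\beta T$. Since $(2\sigma-1)\,d\omega=-\frac{\kappa}{m}\,d\big([\sigma(1-\sigma)]^m\big)$, an integration by parts gives
\[
P-Q=\frac qm\,(r-s)\int_0^1\sigma(1-\sigma)\,\xi^{q-1}\,d\omega=\theta(r-s)\,T .
\]
Therefore $X$ has two expressions,
\[
X=P-(\alpha r+\beta s)\,T=Q-(\beta r+\alpha s)\,T .
\]
Differentiating the first in $s$ and the second in $r$ yields \eqref{hod}. The substitution $\sigma\mapsto1-\sigma$ shows that $T$ is symmetric and $Q(r,s)=P(s,r)$, so $X$ is symmetric too.
\end{proof}

\begin{lemma}\label{Linv}
There is a finite $y_B<y_D$ such that $(T,X)$ is a homeomorphism from
\[
\Sigma=\{r>0,\ 0\le s\le r\}\quad\text{onto}\quad \mathcal W=\{t>0,\ y_Bt^\delta\le x\le y_Dt^\delta\},
\]
and a $C^\infty$ diffeomorphism between their interiors. Its inverse satisfies \eqref{scale} and
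\begin{equation}\label{edges}
(r,s)=(r_*(t),0)\ \text{ on } x=y_Dt^\delta,\qquad\quad r=s=-\delta y_Bt^{\delta-1}\ \text{ on } x=y_Bt^\delta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hod}, the Jacobian is
\begin{equation}\label{J}
J=T_rX_s-T_sX_r=-\theta(r-s)\,T_rT_s ,
\end{equation}
which is negative for $s<r$. The functions $T$ and $X$ are homogeneous of degrees $q-1$ and $q$, so
\begin{equation}\label{hom}
(q-1)T=rT_r+sT_s,\qquad qX=rX_r+sX_s .
\end{equation}
The quotient $Y=X/T^\delta$ depends only on $s/r$, and \eqref{hom} gives
\[
(q-1)\,T^{\delta+1}Y_s=(q-1)TX_s-qXT_s=rJ .
\]
Thus $Y$ is a continuous, strictly decreasing function of $s/r\in[0,1]$.

To find its end values, insert \eqref{hod} into \eqref{hom}. This gives
\begin{equation}\label{ends}
X=-\mu\beta\, rT\ \text{ on } s=0,\qquad\quad X=-\mu\, rT\ \text{ on } s=r .
\end{equation}
On $s=0$ we also have $X=Kr^q-\alpha rT$ by \eqref{TX}. Hence $Kr^{q-1}=(\alpha-\mu\beta)T$ there, which means that $r=r_*(T)$ and $Y=y_D$. Define $y_B=Y(1,1)<y_D$. On $s=r$, \eqref{ends} then reads $r=-\delta y_BT^{\delta-1}$.

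Given $(t,x)\in\mathcal W$, the equation $Y=x/t^\delta$ determines $s/r\in[0,1]$, and then $t=r^{q-1}T(1,s/r)$ determines $r$. Both depend continuously on $(t,x)$, and the resulting pair $(r,s)$ obeys \eqref{scale}. Interior points correspond to $0<s<r$, where the inverse is smooth by \eqref{J}.
\end{proof}

On $\mathcal W$ we take $(r,s)$ to be this inverse and define $u$ and $h$ by \eqref{uh}.

\begin{lemma}\label{Lder}
In the interior of $\mathcal W$, the pair $(r,s)$ solves \eqref{rs}, and
\begin{gather}
r_x=\frac{1}{\theta(r-s)T_r},\qquad s_x=-\frac{1}{\theta(r-s)T_s},\label{rxsx}\\
h_x=\frac14\Big(\frac1{T_r}+\frac1{T_s}\Big),\qquad u_x=\frac{1}{2\theta\,T_rT_s}\cdot\frac{T_r-T_s}{r-s}.\label{hxux}
\end{gather}
Moreover, $u$ and $h$ are $C^1$ on $\mathcal W$.
\end{lemma}

\begin{proof}
Inverting the Jacobian matrix gives $(r_t,r_x)=(X_s,-T_s)/J$ and $(s_t,s_x)=(-X_r,T_r)/J$. So \eqref{hod} becomes \eqref{rs}, and \eqref{J} gives \eqref{rxsx}. Then \eqref{hxux} follows from \eqref{uh}. The function $T_r-T_s$ is smooth near the edge $s=r$ and vanishes on it by symmetry. Since $T_r,T_s>0$, both expressions in \eqref{hxux} extend continuously to $\Sigma$. Hence $h_x$ and $u_x$ extend continuously to $\mathcal W$, and by \eqref{Eulerh} so do $h_t$ and $u_t$.
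\end{proof}

\begin{remark}
The position of the vacuum boundary is explicit. By \eqref{ends}, $y_D=-\mu\beta\,T(1,0)^{1-\delta}$ and $y_B=-\mu\,T(1,1)^{1-\delta}$. In terms of Euler's Beta function,
\[
y_D=-\mu\beta\Big(\frac{\alpha-\mu\beta}{K}\Big)^{\delta-1},\qquad
\frac{y_B}{y_D}=\frac1\beta\left(\frac{\mathrm B(m+q,\,m+1)}{\mathrm B(m+1,\,m+1)}\right)^{\delta-1}.
\]
\end{remark}

\section{Proof of Theorem \ref{main}}\label{S5}

Let $b$ be as in \eqref{b}, and let $\mathcal G=\{x\ge b(t)\}=\mathcal S\cup\mathcal W\cup\{\mathcal O\}$. Define $(r,s)$ by Lemma \ref{Lsimple} on $\mathcal S$, by Lemma \ref{Linv} on $\mathcal W$, and as $(0,0)$ at $\mathcal O$. By \eqref{edges}, the definitions agree on the sonic curve $\mathcal S\cap\mathcal W$. Define $u$ and $h$ by \eqref{uh}, and put $\rho=h^{1/(\gamma-1)}$. Setting $t=0$ in \eqref{simple} gives the formula for $u(0,x)$.

\medskip\noindent\emph{Properties 1 and 2.}
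Lemmas \ref{Lsimple} and \ref{Linv} give self-similarity and smoothness in the three stated regions. They also give $r>s\ge0$ for $x>b(t)$, so $\rho>0$ and $u<0$ there. The functions $u$ and $h$ are $C^1$ on $\mathcal S$ and on $\mathcal W$, and away from $\mathcal O$ these regions are bounded by disjoint smooth curves. Hence
\begin{equation}\label{Lip}
u\text{ and }h\text{ are locally Lipschitz on }\mathcal G\setminus\{\mathcal O\},
\end{equation}
and $\rho$ is locally Lipschitz in the gas.

On the sonic curve, $s=0$ and $rT_r=(q-1)t$ by \eqref{hom}. Comparing \eqref{rxsx} with \eqref{rxsimple}, we see that $r_x$ is continuous across the curve. In contrast, $s_x$ has the limit $-1/(\theta rT_s)\neq0$ from the left and vanishes on the right. By \eqref{uh}, each of $u_x$, $h_x$ and $\rho_x$ has a nonzero jump.

\medskip\noindent\emph{Property 3.}
Let $f$ be $u$ or $h$. Write $D_\nu(t,x)=(\nu t,\nu^\delta x)$ and $N(t,x)=|t|+|x|^\mu$. Then $N\circ D_\nu=\nu N$ and $f\circ D_\nu=\nu^kf$, where $k$ is $\delta-1$ or $2(\delta-1)$. By \eqref{Lip}, $f$ is Lipschitz near each point of the compact set $\mathcal G\cap\{N=1\}$. By scaling it is therefore bounded on $\mathcal G\cap\{N\le1\}$. These two facts give a constant $C$ with
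\[
|f(z)-f(z')|\le C|z-z'|^{1-\mu}\qquad\text{for } z,z'\in\mathcal G,\quad N(z')\le N(z)=1 .
\]
Any two distinct points of $\mathcal G\cap\{N\le1\}$ have the form $D_\nu z$, $D_\nu z'$ for such a pair and some $\nu\in(0,1]$. Since $k\ge\delta-1=\delta(1-\mu)$ and $\nu^\delta\le\nu$,
\[
|f(D_\nu z)-f(D_\nu z')|\le C\big(\nu^\delta|z-z'|\big)^{1-\mu}\le C\,|D_\nu z-D_\nu z'|^{1-\mu}.
\]
The density is a positive power of $h$, so it is H\"older continuous as well.

\medskip\noindent\emph{Property 4.}
For $t>0$, \eqref{hxux} gives $h_x(t,b(t))=1/(2T_r(r,r))\in(0,\infty)$. For $t<0$ we have $u=-r/2$ and $c=\theta r/2$, so the claim follows from Lemma \ref{Lsimple}.

\medskip\noindent\emph{The free boundary problem.}
By \eqref{Lip} and Property 3, $(\rho,u)$ is continuous on $\mathcal G$. In $\{x>b(t)\}$ it is locally Lipschitz and solves \eqref{Euler} off the sonic curve, hence in the sense of distributions. Finally, $b$ is $C^1$ because $\delta>1$, and
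\[
r=s=-\dot b(t)\qquad\text{on } x=b(t).
\]
For $t>0$ this is \eqref{edges}, and for $t\le0$ all three quantities vanish. By \eqref{uh}, we get $\rho=0$ and $u=\dot b$ on the boundary. This gives \eqref{BC} and completes the proof. \qed

\end{document}
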